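\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper, left=28mm, right=28mm, top=28mm, bottom=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Ql{\overline{\mathbb Q}_\ell}
\def\cQ{{\mathcal Q}}
\def\cL{{\mathcal L}}
\def\sD{{\mathscr D}}
\def\sE{{\mathscr E}}
\def\sS{{\mathscr S}}
\def\sZ{{\mathscr Z}}
\def\Fr{{\rm Fr}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
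\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[$L$-polynomials of quadratic sheaves]{The $L$-polynomials of quadratic sheaves on commutative unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formula of Ito, Takeuchi and Tsushima for the Frobenius eigenvalues of van der Geer--van der Vlugt curves in characteristic $2$ concerns quadratic $\ell$-adic sheaves on the affine line whose cohomology is one-dimensional. We extend it to all quadratic sheaves on all connected commutative unipotent groups, in every positive characteristic and with no rationality hypothesis. On groups of Witt vectors, Frobenius is an explicit scalar times an explicit operator of a Weil representation, and the general case follows by orthogonalization. We also determine the Galois action over an arbitrary perfect field. As an application, we obtain the zeta functions of van der Geer--van der Vlugt hypersurfaces of any dimension.
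\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number and $q=p^s$. A \emph{van der Geer--van der Vlugt curve} over $\F_q$ is given by an equation $y^{p'}-y=xR(x)$, where $\F_{p'}\subset\F_q$ and $R$ is an $\F_{p'}$-linearized polynomial \cite{GV}. It carries an action of a finite Heisenberg group. Suppose that some maximal abelian subgroup $A$ of this group consists of $\F_q$-rational automorphisms. Then the first cohomology of the curve is a direct sum of lines $H^1_{\rm c}(\A^1,\cQ_\xi)$, indexed by characters $\xi$ of $A$. For odd $p$, Takeuchi and Tsushima \cite{TT} found the Frobenius eigenvalue $\tau_{R,\xi,q}$ on each line. For $p=2$, the main theorem of Ito, Takeuchi and Tsushima \cite[Theorem~1.1]{ITT1} states that
\begin{equation}\label{ITT}
\tau_{R,\xi,q}=\xi_q(c_{R,\xi},0)^{-1}\cdot(-1-\sqrt{-1})^{s}.
\end{equation}
Here $\xi_q$ is a character of $W_2(\F_q)$, and $c_{R,\xi}\in\F_q$ is explicit. The same authors later derived simpler versions of both formulas from factorizations of additive polynomials \cite{ITT2,ITT3}, again under a rationality hypothesis.

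The sheaves $\cQ_\xi$ are the simplest of the \emph{quadratic sheaves} introduced by Takeuchi \cite{Ta}. Let $G$ be a connected commutative unipotent group. A smooth $\Ql$-sheaf $\cQ$ of rank one on $G$, trivial at the origin, is quadratic if its polarization $\cQ(x+y)\otimes\cQ(x)^{-1}\otimes\cQ(y)^{-1}$ is multiplicative in each variable. When the polarization has finite radical, Takeuchi proved that the cohomology is an irreducible representation of a Heisenberg group. His study of its Frobenius eigenvalues produced many supersingular varieties. In this paper we give a formula of the kind \eqref{ITT} for every pair $(G,\cQ)$.

We begin with $G=W_n^d$, where $n,d\geq1$. Put $W=W(\overline\F_q)$ and $\Z_q=W(\F_q)$. Let $\phi$ be the Frobenius automorphism of $W$, and put $\sigma=\phi^s$. Fix an injective character $\psi\colon\Q_p/\Z_p\to\Ql^\times$. For a morphism $f$ with values in $p^{-N}W/W\simeq W_N$, let $\cL(f)$ be the sheaf given by the covering $\phi y-y=f$ and by $\psi$. Its trace function is $\psi\circ\Tr\circ f$. Take matrices $A_0,\dots,A_e\in M_d(\Z_q)$ with $A_0$ symmetric, and a vector $b\in\Z_q^d$. We set
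\begin{gather}
R=\sum_{i=1}^eA_i\phi^i,\qquad R^*=\sum_{i=1}^e\phi^{-i}\circ{}^t\!A_i,\qquad E=A_0+R+R^*,\label{defE}\\
f(x)=\frac{x\cdot A_0x+2\,x\cdot Rx+2\,b\cdot x}{2p^n},\qquad \cQ_{E,b}=\cL(f).\label{deff}
\end{gather}
The class of $f(x)$ modulo $W$ depends only on $x$ modulo $p^n$, so $\cQ_{E,b}$ is a sheaf on $W_n^d$. Every quadratic sheaf on $W_n^d$ has this form (Lemma~\ref{allQ}). We call $E$ \emph{regular} if its reduction modulo $p$ has finite kernel on $\overline\F_q^{\,d}$.

\begin{theorem}[see Theorem~\ref{main}]\label{T1}
Assume that $E$ is regular. Then $H^i_{\rm c}(W_n^d,\cQ_{E,b})$ vanishes for $i\neq nd$. For $i=nd$, the geometric Frobenius acts on it by
\[
\Fr_q=\psi\Bigl(\frac{\theta(z)}{2p^n}\Bigr)^{-1}\cdot\tau\cdot\omega(\sigma^{-1})\,U(z-\sigma z),
\]
where
\begin{equation}\label{tau}
\tau=\bigl((-1)^ng\bigr)^{sd}\cdot\kappa\bigl(\Nr((-1)^ma_E)\bigr)^n\cdot\psi\Bigl(\frac{\Tr(c\cdot Ec)}{8}\Bigr).
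\end{equation}
\end{theorem}

The symbols in the theorem have the following meaning.
\begin{itemize}
\item The character $\kappa\colon\Z_p^\times\to\{\pm1\}$ is the Legendre symbol if $p$ is odd. If $p=2$, its kernel is $\pm1+8\Z_2$. We put $g=\psi(-1/8)\sum_{x\in\Z/p^n}\psi(x^2/2p^n)$. For $p=2$ this equals $\sqrt2^{\,n}$, where $\sqrt2=\psi(1/8)+\psi(-1/8)$.
\item The kernel $\Lambda$ of $E$ on $W^d$ is a symplectic $\Z_p$-lattice, and $2m$ is its rank. The Heisenberg operators $U(v)$, $v\in\Lambda$, act irreducibly on the cohomology, which has dimension $p^{mn}$. The operator $\omega(\sigma^{-1})$ is the linear combination \eqref{omega} of them, read off from the action of $\sigma$ on $\Lambda$.
\item The unit $a_E\in\Z_q^\times$ is the leading coefficient of a non-commutative determinant of $E$ (Definition~\ref{lead}). If $A_e$ is invertible, one may take $a_E=\det A_e$.
\item The vector $c\in\Z_q^d$ satisfies $(Ec)_i^2\equiv(A_0)_{ii}\pmod 2$ for all $i$. One may take $c=0$ if $p$ is odd or if the diagonal of $A_0$ is even.
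\item The vector $z\in W^d$ satisfies $Ez=b$, and $\theta(z)=\sum_{i=0}^{s-1}\phi^i(z\cdot b)-\pr{z}{\sigma z}\in\Z_p$, with the pairing \eqref{pairing}. If $z\in\Z_q^d$, then $\theta(z)=\Tr(z\cdot b)$.
\end{itemize}

The objects $\Lambda,a_E,c,z$ are needed only modulo $p^{n+2}$, and they serve for all extensions of $\F_q$ at once. No sum over the points of $G$ remains. Formula \eqref{ITT} is the case $p=2$, $n=d=1$, $E=1$, in which $\Lambda=0$; see Example~\ref{exITT}.

Our second theorem treats all the other pairs $(G,\cQ)$. The group need not be a product of Witt groups, and the sheaf may be degenerate.

\begin{theorem}[see Theorem~\ref{general}]\label{T2}
Let $\cQ$ be a quadratic sheaf on a connected commutative unipotent group $G$ over $\F_q$. An explicit orthogonalization decides whether $H^*_{\rm c}(G,\cQ)$ vanishes. If it does not, the orthogonalization produces sheaves $\cQ_{E_i,b_i}$ on groups $W_{n_i}$, with $E_i$ regular, which have the following property. Put $D=\sum n_i$, and let $\Phi_i$ be the operator of Theorem~\ref{T1} for $\cQ_{E_i,b_i}$. Then $H^*_{\rm c}(G,\cQ)$ lies in degree $2\dim G-D$, and $\Fr_q$ is the restriction of $q^{\dim G-D}\bigotimes_i\Phi_i$ to the joint eigenspace \eqref{eigenspace} of a family of Heisenberg operators.
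\end{theorem}

Finally, we remove the assumption that the base field is finite.

\begin{theorem}[see Theorem~\ref{galois} and Corollary~\ref{allfields}]\label{T3}
Let $k$ be a perfect field of characteristic $p$, and let $\cQ$ be a quadratic sheaf on a connected commutative unipotent group $G$ over $k$. Then the description in Theorem~\ref{T2} holds for the action of every element of $\Gal(\bar k/k)$ on $H^*_{\rm c}(G,\cQ)$, with the operators \eqref{galformula} in place of the $\Phi_i$ and a Tate twist in place of the power of $q$.
\end{theorem}

As applications, we count the points of the higher-dimensional van der Geer--van der Vlugt hypersurfaces (Corollary~\ref{Lpoly} and Example~\ref{hyper}). In characteristic $2$, we also list the eigenvalues individually when $n=1$ and $\sigma$ acts on $\Lambda/2\Lambda$ with odd order and no non-zero fixed vector (Theorem~\ref{spin}).

\begin{remark}
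The proof attaches to Frobenius a non-symmetric unimodular $\Z_p$-lattice, whose rank grows with $s$, and replaces it by one of rank at most $4m$. These lattices are modelled on Seifert forms. The analogous facts in knot theory are Levine's expression of the Arf invariant by a determinant modulo $8$ \cite{Le}, and the relation between Seifert forms and Weil representations found by Goldschmidt and Jones \cite{GJ}. Lifts to Witt vectors were used for Weil representations in characteristic $2$ in \cite{GL,GH}. Expansions of Weil operators in Heisenberg operators, and the resulting character formulas, are known away from characteristic $2$; see \cite{La,Th}.
\end{remark}

For curves in characteristic $2$, Blache and Pierre \cite{BP}, building on Hou \cite{Ho}, express the $L$-polynomial through the ranks and signs of finitely many quadratic forms on extensions of $\F_q$. For particular families on the affine line in odd characteristic, the cohomology has been identified with Weil representations by Katz and Tiep \cite{KT} and by Hayata and Tsushima \cite{HT}.

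\subsubsection*{The organization of this paper}
Section~\ref{S2} constructs $\Lambda$ and $a_E$ and proves a determinant identity. Section~\ref{S3} constructs $\omega$. Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are proved in Sections~\ref{S4}, \ref{S5} and~\ref{S6}, respectively. Section~\ref{S7} contains the applications.

\subsubsection*{Notation}
From now on $k$ is a perfect field of characteristic $p$, $W=W(\bar k)$, and $\ell\neq p$ is a prime. We use \eqref{defE} and \eqref{deff} with coefficients in $W(k)$. If $k=\F_q$, then $\Tr$ and $\Nr$ denote the trace and norm from $\Z_q$ to $\Z_p$. Cohomology is taken over $\bar k$. Whenever $\phi^{-1}$ is applied to a variable, schemes are replaced by their perfections, which does not change \'etale cohomology. Congruences modulo $2$ are taken in $\Z_p$ or $W$, so they are empty conditions for odd $p$. The determinant of a bilinear form on a $\Z_p$-lattice is defined up to squares of units.

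\section{Hermitian operators on Witt vectors}\label{S2}

\subsection{The symplectic lattice}
Let $\sD$ be the ring of finite sums $\sum_{i\in\Z}a_i\phi^i$ with $a_i\in W(k)$, where $\phi a=\phi(a)\phi$. A matrix $A=\sum A_i\phi^i\in M_d(\sD)$ acts on $W^d$. Its adjoint is $A^*=\sum\phi^{-i}\circ{}^t\!A_i$. For $x,y\in W[1/p]^d$ we put
\[
\beta_A(x,y)=\sum_i\frac{1-\phi^{-i}}{\phi-1}\,(y\cdot A_i\phi^ix),
\]
where the fraction is an element of $\Z[\phi^{\pm1}]$. Then
\begin{equation}\label{green}
(\phi-1)\beta_A(x,y)=y\cdot Ax-x\cdot A^*y.
\end{equation}
We call $A$ \emph{regular} if its reduction $\bar A$ modulo $p$ has finite kernel on $\bar k^d$. We write $\Lambda_A$ for the kernel of $A$ on $W^d$.

\begin{lemma}\label{regular}
A regular matrix $A$ is surjective on $W^d$. The $\Z_p$-module $\Lambda_A$ is free of finite rank, and $\Lambda_A/p^N$ is the kernel of $A$ on $(W/p^N)^d$.
\end{lemma}
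\begin{proof}
An endomorphism of $\mathbb G_a^d$ with finite kernel is surjective. Successive approximation gives surjectivity on $W^d$, and the snake lemma gives the last assertion. Thus $\Lambda_A$ is complete and torsion-free, and $\Lambda_A/p$ is finite.
\end{proof}

The Hermitian matrices $E=E^*$ are exactly those of the form \eqref{defE}. For such a matrix we put
\begin{equation}\label{pairing}
\pr xy=\beta_R(x,y)-\beta_R(y,x),\qquad\text{so that}\qquad(\phi-1)\pr xy=y\cdot Ex-x\cdot Ey.
\end{equation}
Let $\varepsilon\in W(k)^d$ satisfy $\varepsilon_i^2\equiv(A_0)_{ii}\pmod2$ for all $i$. Then $x\cdot A_0x\equiv\phi(\varepsilon\cdot x)\pmod 2$, and \eqref{green} gives
\begin{equation}\label{mod2}
x\cdot Ex+\varepsilon\cdot x\equiv(\phi-1)\bigl(\beta_R(x,x)+\varepsilon\cdot x\bigr)\pmod 2.
\end{equation}
We call $c\in W(k)^d$ a \emph{characteristic vector} of $E$ if $\varepsilon=Ec$ satisfies the above congruences. For odd $p$ we always take $c=0$.

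\begin{lemma}\label{lattice}
Let $E$ be Hermitian and regular, and put $\Lambda=\Lambda_E$.
\begin{enumerate}
\item The form $\pr{\ }{\ }$ is a perfect alternating $\Z_p$-valued form on $\Lambda$, invariant under $\Gal(\bar k/k)$. In particular, $\Lambda$ has even rank $2m$.
\item For a characteristic vector $c$, the formula
\[
Q(v)=\beta_R(v,v)+v\cdot Ec+\pr cv \bmod 2
\]
defines a Galois-invariant map $Q\colon\Lambda\to\Z_p/2$ with $Q(v+w)=Q(v)+Q(w)+\pr vw$.
\item If $k$ is finite, a characteristic vector exists.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{pairing}, the values of the form on $\Lambda$ are fixed by $\phi$. They therefore lie in $\Z_p$, and invariance follows. Let $v\in\Lambda$ be orthogonal to $\Lambda$ modulo $p$. The homomorphism $x\mapsto\pr xv\bmod p$ from $\mathbb G_a^d$ to $\mathbb G_a$ kills $\Ker\bar E$. Hence it equals $\lambda\circ\bar E$ for a row vector $\lambda$ of Laurent polynomials in $\phi$ over $\bar k$. By \eqref{pairing}, we have $(\phi-1)\lambda_i=\bar v_i$. A non-zero product $(\phi-1)\lambda_i$ has at least two terms, so $\bar v=0$.

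(2) By \eqref{pairing} and \eqref{mod2}, $Q(v)$ is fixed by $\phi$. The rest is clear from the formula.

(3) Let $p=2$ and $k=\F_q$. The form $\Tr(y\cdot Ex)$ is symmetric by \eqref{pairing}. So $x\mapsto\Tr(x\cdot Ex)$ is additive on $\F_q^d$ and vanishes on the radical. It is therefore equal to $\Tr(x\cdot Ec)$ for some $c$. This means that $\Tr\bigl(\sum_i(A_0)_{ii}x_i^2\bigr)=\Tr\bigl(\sum_i(Ec)_i^2x_i^2\bigr)$ on $\F_q^d$, so $c$ is characteristic.
\end{proof}

\subsection{The leading coefficient}
Let $\sE$ be the ring of series $\sum_{i\in\Z}a_i\phi^i$ with $a_i\in W(k)$ and $a_i\to0$ as $i\to+\infty$. It is $p$-adically complete, and $\sE/p=k((\phi^{-1}))$ is a skew field. So the units of $\sE$ are the elements not divisible by $p$. Let $\sE_+$ be the group of units $1+p\sum_{i>0}a_i\phi^i$, and let $\sE_-$ be the group of units $1+\sum_{i<0}a_i\phi^i$.

\begin{lemma}\label{WH}
Every $u\in\sE^\times$ can be written as $u=u_+\,a\phi^j\,u_-$ with $u_\pm\in\sE_\pm$, $a\in W(k)^\times$ and $j\in\Z$. This factorization is unique, also modulo any power of $p$.
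\end{lemma}
\begin{proof}
Existence is clear modulo $p$. Given a factorization modulo $p^N$, write
\[
u_+^{-1}uu_-^{-1}=a\phi^j+p^N(r_++r\phi^j+r_-),
\]
where $r_+$ collects the exponents greater than $j$ and $r_-$ those less than $j$. Modulo $p^{N+1}$ this is the product of $1+p^Nr_+(a\phi^j)^{-1}$, $(a+p^Nr)\phi^j$ and $1+p^N(a\phi^j)^{-1}r_-$. We pass to the limit. For uniqueness, $j$ is determined modulo $p$, and an equality $u_+a\phi^j=a'\phi^ju_-$ forces $u_\pm=1$ and $a=a'$.
\end{proof}

We call $a$ the leading coefficient of $u$. A regular matrix $E$ is invertible over $\sE$. Indeed, $\sD/p$ is Euclidean, so row operations make $\bar E$ triangular, and the diagonal entries are non-zero because the kernel is finite.

\begin{definition}\label{lead}
Let $E$ be regular. We apply Gaussian elimination over $\sE$ as follows. For $i=1,\dots,d$ in turn, we add at most one later row to the $i$-th row so that the $(i,i)$ entry is a unit $u_i$, and we clear the entries below it by subtracting left multiples of this row. We define $a_E\in W(k)^\times$ as the product of the leading coefficients of $u_1,\dots,u_d$.
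\end{definition}

Any such elimination may be used. If $E=\sum_{i\le e}A_i\phi^i$ with $A_e$ invertible, we can follow an elimination of $A_e$, and then $a_E=\det A_e$.

\begin{proposition}\label{recip}
Let $k=\F_q$, and let $E$ be Hermitian and regular. Then there exists $u\in\Z_p^\times$ such that
\[
\det\nolimits_{\Z_p}(E\mid\Z_q^d)=u^2\,(-1)^{m(s-1)}\Nr(a_E)\,\det(1-\sigma\mid\Lambda).
\]
\end{proposition}
\begin{proof}
The element $t=\phi^s$ is central. Let $\sZ\subset\sE$ be the commutative subring of series in $t$. Then $\sE$ is a free left $\sZ$-module with basis $1,\phi,\dots,\phi^{s-1}$. For $A\in M_d(\sE)$, let $\Nrd(A)\in\sZ$ be the determinant of right multiplication by $A$ on row vectors. This is multiplicative, and for a triangular matrix it is the product of the values at the diagonal entries. We have $\Nrd(a)=\Nr(a)$ for $a\in\Z_q$, and $\Nrd(\phi)=(-1)^{s-1}t$. The matrix of $u_\pm\in\sE_\pm$ involves only non-negative powers of $t^{\pm1}$ and is unipotent modulo $t^{\pm1}$. That of $u_+$ is also the identity modulo $p$. So $\Nrd(u_\pm)\in\sE_\pm$. Writing $F(t)=\Nrd(E)$, we obtain
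\begin{equation}\label{fac1}
F(t)\in\sE_+\cdot(-1)^{j(s-1)}\Nr(a_E)\,t^j\cdot\sE_-\qquad\text{for some }j\in\Z.
\end{equation}

Write $E=\sum_{i\in\Z}A_i\phi^i$. The Laurent polynomial $F$ is the determinant of the block matrix $\mathbf E(t)$ with blocks
\[
\mathbf E_{ii'}(t)=\sum_{\nu\in\Z}\phi^i(A_{i'-i+\nu s})\,t^\nu\qquad(0\le i,i'<s).
\]
Since $E=E^*$, we have ${}^t\mathbf E(t)=\mathbf E(t^{-1})$, so $F(t)=F(t^{-1})$. Applying $\phi$ to the coefficients of $\mathbf E$ amounts to using the basis $\phi,\dots,\phi^s$, so $F\in\Z_p[t^{\pm1}]$. Under the isomorphism $\Z_q\otimes_{\Z_p}\Z_q^d\simeq(\Z_q^d)^s$ given by $1\otimes x\mapsto(\phi^ix)_i$, the operator $1\otimes E$ becomes $\mathbf E(1)$. Hence $F(1)=\det(E\mid\Z_q^d)$.

Let $\widehat\sD$ and $\sZ_0$ be the $p$-adic completions of $\sD$ and $\Z_q[t^{\pm1}]$. The module $M=\widehat\sD^d/\widehat\sD^dE$ is the cokernel of $\mathbf E(t)$ over $\sZ_0$. Since $F\not\equiv0\pmod p$, it is free of finite rank over $\Z_q$. The action of $\phi$ on $M$ is semilinear and bijective, and $\Lambda$ is the module of $\phi$-equivariant $\Z_q$-linear maps $M\to W$. By Lang's theorem in the form \cite[Proposition~4.1.1]{Ka}, the natural map $W\otimes_{\Z_p}\Lambda\to\mathrm{Hom}_{\Z_q}(M,W)$ is bijective. It carries $1\otimes\sigma$ to the transpose of $t$. So $P(t)=\det(t-\sigma\mid\Lambda)$ is the characteristic polynomial of $t$ on $M$. Both $P$ and $F$ then generate the Fitting ideal of $M$ over $\sZ_0$. It follows that the roots of $P$ are the roots of $F$ of absolute value $1$, with the same multiplicities.

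Let $h(t)=\prod(1-\lambda t)\in1+pt\Z_p[t]$, where $\lambda$ runs over the roots of $F$ with $|\lambda|<1$. Both $F(t)$ and $t^{-m}P(t)$ are invariant under $t\mapsto t^{-1}$, the latter because $\sigma$ is symplectic. Therefore
\begin{equation}\label{fac2}
F(t)=\Delta\cdot t^{-m}P(t)\,h(t)\,h(t^{-1})\qquad\text{with }\Delta\in\Z_p^\times.
\end{equation}
Here $h(t)\in\sE_+$ and $t^{-2m}P(t)h(t^{-1})\in\sE_-$. Comparing with \eqref{fac1} by Lemma~\ref{WH}, we find $j=m$ and $\Delta=(-1)^{m(s-1)}\Nr(a_E)$. We conclude by setting $t=1$.
\end{proof}

\section{Seifert forms and the Weil representation}\label{S3}

In this section we fix $n\geq1$ and write $\chi(x)=\psi(x/2p^n)$ for $x\in\Z_p$. We also fix a $\Z_p$-lattice $\Lambda$ of rank $2m$ with a perfect alternating form, and a map $Q\colon\Lambda\to\Z_p/2$ with $Q(v+w)=Q(v)+Q(w)+\pr vw$. Let $\Gamma$ be the stabilizer of $Q$ in $\mathrm{Sp}(\Lambda)$.

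\subsection{Gauss sums and Heisenberg operators}
We use the classical evaluations
\begin{equation}\label{gauss1}
\sum_{x\in\Z/p^n}\chi(ux^2)=\psi(u/8)\,\kappa(u)^n g\quad(u\in\Z_p^\times),\qquad g^2=\kappa(-1)^np^n.
\end{equation}
For $p=2$ they are checked directly when $n=1,2$, and the sum doubles when $n$ increases by $2$. The following consequence is also classical.

\begin{lemma}\label{gauss}
Let $\Theta$ be a perfect symmetric form on a $\Z_p$-lattice $M$. Let $c\in M$ satisfy $\Theta(x,x)\equiv\Theta(c,x)\pmod2$ for all $x\in M$. Then
\[
\sum_{x\in M/p^n}\chi(\Theta(x,x))=\psi(\Theta(c,c)/8)\,\kappa(\det\Theta)^n\,g^{\rk M}.
\]
\end{lemma}
\begin{proof}
The vector $c$ is unique modulo $2M$, and $\Theta(c+2x,c+2x)\equiv\Theta(c,c)\pmod8$. Hence the right-hand side does not depend on $c$. Both sides are multiplicative in orthogonal sums. The sum of $M$ and the rank one lattice with form $xy$ has an orthogonal basis. So the assertion follows from \eqref{gauss1}.
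\end{proof}

We consider families of operators $U(v)$, $v\in\Lambda$, which satisfy
\begin{equation}\label{weyl}
U(v)U(w)=\chi(\pr vw)\,U(v+w),\qquad U(p^nv)=1.
\end{equation}
In symplectic coordinates we have $\pr{(a,b)}{(a',b')}=a\cdot b'-a'\cdot b$. One such family acts on the space $\sS$ of functions $(\Z/p^n)^m\to\Ql$ by
\[
\bigl(U(a,b)\varphi\bigr)(x)=\chi(2b\cdot x+a\cdot b)\,\varphi(x+a).
\]
Here $\tr U(v)=0$ for $v\notin p^n\Lambda$. Thus the $U(v)$, for $v$ in a set of representatives of $\Lambda/p^n$, form a basis of $\mathrm{End}(\sS)$, and every operator $T$ on $\sS$ satisfies
\begin{equation}\label{expand}
T=p^{-mn}\sum_{v\in\Lambda/p^n}\tr\bigl(TU(-v)\bigr)\,U(v).
\end{equation}
It also follows that any space with operators satisfying \eqref{weyl} is a direct sum of copies of $\sS$.

\subsection{Seifert forms}

\begin{definition}
A \emph{Seifert form} for $\gamma\in\Gamma$ consists of a $\Z_p$-lattice $X$, a perfect bilinear form $\Theta$ on $X$, a linear surjection $\delta\colon X\to\Lambda$, a linear map $j\colon\Lambda\to X$ and a vector $c\in\Ker\delta$, such that
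\begin{gather}
\Theta(x,y)-\Theta(y,x)=\pr{\delta x}{\delta y},\label{Sa}\\
\Theta(x,x)+\Theta(c,x)\equiv Q(\delta x)\pmod2,\label{Sb}\\
\Theta(x,jv)=\pr{\delta x}v,\qquad\delta j=1-\gamma.\label{Sc}
\end{gather}
\end{definition}

These conditions imply $\Theta(jv,x)=\pr{\delta x}{\gamma v}$. We put $\pi(x)=\chi(\Theta(x,x))\,U(\delta x)$. Expanding both sides by \eqref{weyl}, we obtain
\begin{equation}\label{pi}
\pi(x+y)=\chi(2\Theta(y,x))\,\pi(x)\pi(y),\qquad\pi(x+jv)=U(\gamma v)^{-1}\pi(x)U(v).
\end{equation}
Since $\pi(p^ny)=1$, the first identity shows that $\pi(x)$ depends only on $x$ modulo $p^n$. We define
\begin{equation}\label{omegaX}
\omega(X)=\psi(-\Theta(c,c)/8)\,\kappa(\det\Theta)^n\,g^{-\rk X}\sum_{x\in X/p^n}\pi(x).
\end{equation}

We first construct a small Seifert form for each $\gamma\in\Gamma$. Choose $w_1,\dots,w_r\in\Lambda$ lifting a basis of the cokernel of $1-\gamma$ on $\Lambda/p$. Let $C$ be the upper triangular $r\times r$ matrix with $C_{ii'}=\pr{w_i}{w_{i'}}$ for $i<i'$. Its diagonal entries are $C_{ii}=Q(w_i)\in\{0,1\}$ if $p=2$, and $0$ otherwise. For $\alpha,\alpha'\in\Z_p^r$, write $w\alpha=\sum\alpha_iw_i$ and $C(\alpha,\alpha')=\alpha\cdot C\alpha'$. Let
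\begin{equation}\label{Dgamma}
D(\gamma)=\det\begin{pmatrix}1-\gamma&w\\ \bigl(\pr{w_i}{\,\cdot\,}\bigr)_i&C\end{pmatrix},
\end{equation}
the determinant of an endomorphism of $\Lambda\oplus\Z_p^r$. If $r=0$, it is $\det(1-\gamma)$.

\begin{lemma}\label{standard}
The lattice $X_\gamma=\Lambda\oplus\Z_p^r$, with $\delta(v,\alpha)=v-\gamma v+w\alpha$, $jv=(v,0)$, $c=0$ and
\[
\Theta\bigl((v,\alpha),(v',\alpha')\bigr)=\pr{v-\gamma v+w\alpha}{v'}+\pr{w\alpha'}{\gamma v}+C(\alpha,\alpha'),
\]
is a Seifert form for $\gamma$ of determinant $D(\gamma)$.
\end{lemma}
\begin{proof}
The map $\delta$ is surjective by Nakayama's lemma, and \eqref{Sc} is clear. We check \eqref{Sa} on each pair of summands. On $\Lambda\times\Lambda$, both sides equal $2\pr v{v'}-\pr{\gamma v}{v'}-\pr v{\gamma v'}$. On $\Z_p^r\times\Lambda$, both equal $\pr{w\alpha}{v'-\gamma v'}$. On $\Z_p^r\times\Z_p^r$, it holds by the choice of $C$. By \eqref{Sa}, the function $\Theta(x,x)-Q(\delta x)$ is additive modulo $2$. It vanishes on the basis of $\Z_p^r$. It vanishes on $\Lambda$ because $Q(v-\gamma v)\equiv\pr v{\gamma v}$. This proves \eqref{Sb}.

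The determinant of $\pr{\ }{\ }$ is a square. So $\det\Theta$ is the determinant of
\[
(v,\alpha)\longmapsto\Bigl(v-\gamma v+w\alpha,\ \bigl(\pr{w_i}{\gamma v}\bigr)_i+{}^tC\alpha\Bigr).
\]
Adding $\pr{w_i}{v-\gamma v+w\alpha}$ to the $i$-th entry of the second component turns this map into the one in \eqref{Dgamma}. Let $(v,\alpha)$ lie in its kernel modulo $p$. By the choice of the $w_i$, we have $\alpha\equiv0$ and $\gamma v\equiv v$. Then $v$ is orthogonal modulo $p$ both to $(1-\gamma)\Lambda$ and to the $w_i$, so $v\equiv0$. Hence $\Theta$ is perfect.
\end{proof}

We write $\omega(\gamma)=\omega(X_\gamma)$. Explicitly,
\begin{equation}\label{omega}
\omega(\gamma)=\frac{\kappa(D(\gamma))^n}{g^{2m+r}}\sum_{v,\alpha}\chi\bigl(\pr v{\gamma v}+\pr{w\alpha}{v+\gamma v}+C(\alpha,\alpha)\bigr)\,U(v-\gamma v+w\alpha),
\end{equation}
where $v\in\Lambda/p^n$ and $\alpha\in(\Z/p^n)^r$. This expression involves the data only modulo $4p^n$.

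\begin{proposition}\label{indep}
Every Seifert form $X$ for $\gamma$ satisfies $\omega(X)=\omega(\gamma)$. The map $\omega$ is a representation of $\Gamma$ on $\sS$, and $\omega(\gamma)U(v)\omega(\gamma)^{-1}=U(\gamma v)$.
\end{proposition}
\begin{proof}
We first show that $\omega(X)=1$ if $\gamma=1$. Put $L=\Ker\delta$. The form $\Theta$ is symmetric on $L$. We have $j\Lambda\subset L$, and $j\Lambda$ is orthogonal to $L$. Since $\delta$ is surjective, \eqref{Sc} shows that $j$ is injective modulo $p$. Thus $L=j\Lambda\oplus M$ and $X=j\Lambda\oplus M\oplus\Lambda'$, where $\delta$ maps $\Lambda'$ isomorphically to $\Lambda$. If $J$ is a Gram matrix of $\Lambda$, the Gram matrix of $X$ has the form
\[
\begin{pmatrix}0&0&{}^t\!J\\0&\Theta|_M&*\\J&*&*\end{pmatrix}.
\]
Since $J$ has even size, $\det\Theta=(\det J)^2\det\Theta|_M$. In particular, $\Theta|_M$ is perfect. By \eqref{pi}, we have $\pi(x+jv)=\chi(2\pr{\delta x}v)\pi(x)$. Summation over $v$ therefore removes all $x$ outside $L+p^nX$, and
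\[
\sum_{x\in X/p^n}\pi(x)=p^{2mn}\sum_{x\in M/p^n}\chi(\Theta(x,x)).
\]
The component $c_M$ of $c$ in $M$ satisfies the hypothesis of Lemma~\ref{gauss} by \eqref{Sb}, and $\Theta(c_M,c_M)=\Theta(c,c)$. Since $p^{2mn}=g^{4m}$, that lemma gives $\omega(X)=1$.

Next, let $X_1,X_2$ be Seifert forms for $\gamma_1,\gamma_2$. On $X=X_1\oplus X_2$ we put
\begin{gather*}
\Theta(x,y)=\Theta_1(x_1,y_1)+\Theta_2(x_2,y_2)+\pr{\delta_1x_1}{\delta_2y_2},\\
\delta x=\delta_1x_1+\delta_2x_2,\qquad jv=(j_1\gamma_2v,\,j_2v),\qquad c=(c_1,c_2).
\end{gather*}
Conditions \eqref{Sa} and \eqref{Sb} follow from those for $X_1$ and $X_2$. Moreover,
\[
\Theta(x,jv)=\pr{\delta_1x_1}{\gamma_2v}+\pr{\delta_2x_2}v+\pr{\delta_1x_1}{v-\gamma_2v}=\pr{\delta x}v,
\]
and $\delta j=1-\gamma_1\gamma_2$. Also $\det\Theta=\det\Theta_1\det\Theta_2$. So $X$ is a Seifert form for $\gamma_1\gamma_2$. We have $\pi(x)=\pi_1(x_1)\pi_2(x_2)$ by \eqref{weyl}, and hence $\omega(X)=\omega(X_1)\omega(X_2)$.

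Taking $X_2=X_{\gamma_1^{-1}}$, we find $\omega(X_1)=\omega(X_2)^{-1}$. This does not depend on the choice of $X_1$, which proves the first assertion. Multiplicativity follows. The last assertion is obtained by summing the second identity of \eqref{pi} over $x$.
\end{proof}

\section{Proof of the main theorem}\label{S4}

Let $E$ be Hermitian and regular. Put $G=W_n^d$ and $\cQ=\cQ_{E,b}$, and choose $z\in W^d$ with $Ez=b$.

\subsection{The action of the Heisenberg group}
Let $Y\to G$ be the covering $\phi y-y=f(x)$, where $y\in(2p^n)^{-1}W/W$. Its group is $Z=(2p^n)^{-1}\Z_p/\Z_p$. The space $H^*_{\rm c}(G,\cQ)$ is the part of $H^*_{\rm c}(Y,\Ql)$ on which pull-back by $y\mapsto y+a$ acts as $\psi(a)$ for all $a\in Z$. For $v\in\Lambda$ we put
\[
h_v(x,y)=\Bigl(x+v,\ y+\frac{2\beta_R(x,v)+\beta_R(v,v)+2\pr zv}{2p^n}\Bigr).
\]
To compute with these maps, we lift $x$ to $W^d$ and use the coordinate $y^\circ=y-\beta_R(x,x)/2p^n$. By \eqref{green}, the equation of $Y$ and the map $h_v$ become
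\begin{equation}\label{circ}
\phi y^\circ-y^\circ=\frac{x\cdot E(x+2z)}{2p^n},\qquad h_v(x,y^\circ)=\Bigl(x+v,\ y^\circ+\frac{\pr{x+2z}v}{2p^n}\Bigr).
\end{equation}
So \eqref{pairing} shows that $h_v$ is an automorphism of $Y_{\bar k}$. It commutes with $Z$, and $h_w\circ h_v$ is $h_{v+w}$ followed by translation by $\pr vw/2p^n$. The first formula for $h_v$ shows that $h_{p^nv}$ is the identity. Hence the pull-backs $U(v)=h_v^*$ satisfy \eqref{weyl} on $H^*_{\rm c}(G,\cQ)$.

The next lemma is a case of Takeuchi's theorem \cite{Ta}. We include a proof.

\begin{lemma}\label{vanish}
The group $H^i_{\rm c}(G,\cQ)$ vanishes for $i\neq nd$. For $i=nd$ it is isomorphic to $\sS$, compatibly with the operators $U(v)$.
\end{lemma}
\begin{proof}
By \eqref{green}, on $G\times G$ we have
\begin{equation}\label{polar}
\cQ(x+x')\otimes\cQ(x')^{-1}\simeq\cQ(x)\otimes\cL(x'\cdot Ex/p^n).
\end{equation}
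For fixed $x$, the last factor is multiplicative in $x'$. Its cohomology vanishes unless $x\in\Lambda/p^n$, and in that case it is one-dimensional and lies in degree $2nd$. By the K\"unneth formula, $H^*_{\rm c}(G,\cQ)\otimes H^*_{\rm c}(G,\cQ^{-1})$ has dimension $p^{2mn}$ and lies in degree $2nd$. Each factor lies in degrees at least $nd$, because $G$ is smooth and affine. Each has dimension divisible by $p^{mn}$, by \eqref{weyl} for $(E,b)$ and for $(-E,-b)$. The lemma follows.
\end{proof}

\subsection{The Seifert form of Frobenius}
In the rest of this section, $k=\F_q$. Fix a characteristic vector $c$, and let $Q$ be as in Lemma~\ref{lattice}. Put
\[
\delta=\sigma-1,\qquad L=\Z_q^d,\qquad X=\{x\in W^d\mid Ex\in L\}=\Lambda_{\delta E}.
\]
The operators $\delta$ and $E$ commute and are surjective. So we have exact sequences
\[
0\to L\to X\xrightarrow{\ \delta\ }\Lambda\to0,\qquad0\to\Lambda\to X\xrightarrow{\ E\ }L\to0.
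\]
For $x,y\in X$ we define
\[
\Theta(x,y)=\sum_{i=0}^{s-1}\phi^i(y\cdot Ex)-\pr x{\delta y}.
\]
Applying $\phi-1$ gives $\delta y\cdot Ex-\delta y\cdot Ex=0$. Thus $\Theta$ has values in $\Z_p$. Note that $z\in X$, that $\Theta(z,z)=\theta(z)$, and that $\Theta(c,c)=\Tr(c\cdot Ec)$.

\begin{proposition}\label{frobX}
With $jv=\sigma^{-1}v$, the tuple $(X,\Theta,\delta,j,c)$ is a Seifert form for $\sigma^{-1}$. It satisfies
\[
\kappa(\det\Theta)=(-1)^{d(s-1)}\,\kappa\bigl((-1)^{m(s-1)}\Nr(a_E)\bigr).
\]
\end{proposition}
\begin{proof}
By \eqref{pairing}, we have
\[
\Theta(x,y)-\Theta(y,x)=\pr{\sigma x}{\sigma y}-\pr xy-\pr x{\delta y}-\pr{\delta x}y=\pr{\delta x}{\delta y}.
\]
This is \eqref{Sa}. For $v\in\Lambda$ we have $\Theta(v,x)=\pr{\delta x}v$, and hence $\Theta(x,v)=\pr{\delta x}{\sigma v}$. This gives \eqref{Sc}. Put $v=\delta x$. By \eqref{mod2}, modulo $2$ we have
\[
\Theta(x+c,x)\equiv\beta_R(x+v,x+v)-\beta_R(x,x)+v\cdot Ec+\pr{x+c}v\equiv Q(v).
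\]
This is \eqref{Sb}. Suppose that $\Theta(x,y)\equiv0\pmod p$ for all $y\in X$. For $y\in L$ the value is $\Tr(y\cdot Ex)$, so $Ex\in pL$ and $x\in\Lambda+pX$. We may then assume $x\in\Lambda$. In that case $\pr{\delta y}x\equiv0$ for all $y$, so $x\in p\Lambda$. Thus $\Theta$ is perfect.

To compute the determinant, we may replace $E$ by $E+\lambda$ with $\lambda\in p^3\Z_p$. Indeed, by Lemmas~\ref{regular} and~\ref{WH}, this changes none of $m$, $X/p^3$, $\Theta\bmod p^3$ and $a_E\bmod p^3$. So we may assume that $\det(E\mid L)\neq0$. Then $\det(1-\sigma\mid\Lambda)\neq0$ by Proposition~\ref{recip}, and $L\oplus\Lambda$ has finite index in $X$. Since $\Theta(\Lambda,L)=0$, we have, modulo squares in $\Q_p^\times$,
\[
\det\Theta\equiv\disc(\Z_q)^d\det(E\mid L)\det(1-\sigma\mid\Lambda)\equiv\disc(\Z_q)^d(-1)^{m(s-1)}\Nr(a_E).
\]
For a basis $(l_{i'})$ of $\Z_q$, the discriminant is the square of $\det(\phi^il_{i'})$, and $\phi$ multiplies this determinant by $(-1)^{s-1}$. So the discriminant is a square if $s$ is odd. If $s$ is even, its square root generates the unramified quadratic extension of $\Q_p$. For $p=2$ it is then $5$ modulo $8$. Hence $\kappa(\disc(\Z_q))=(-1)^{s-1}$ in all cases.
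\end{proof}

\subsection{Calculation of the Frobenius operator}

\begin{theorem}\label{main}
Let $\tau$ be as in \eqref{tau}. On $H^{nd}_{\rm c}(G,\cQ)$ we have
\[
\Fr_q=\chi(\theta(z))^{-1}\cdot\tau\cdot\omega(\sigma^{-1})\,U(z-\sigma z).
\]
\end{theorem}
\begin{proof}
Let $F$ be the Frobenius endomorphism of $Y$. Let $h_{v,a}$ be $h_v$ followed by translation by $a\in Z$. These automorphisms form a finite Galois-stable group. So $h_{v,a}^{-1}F$ is the Frobenius endomorphism of a twisted form of $Y$. By the Grothendieck--Lefschetz formula for these forms and Lemma~\ref{vanish},
\[
(-1)^{nd}\tr\bigl(\Fr_q\,U(-v)\bigr)=\frac1{|Z|}\sum_{a\in Z}\psi(a)\,\#\{P\in Y(\bar k)\mid F(P)=h_{v,a}(P)\}.
\]
The first coordinate of such a point $P$ lifts to some $x\in X$ with $\delta x=v$, which is unique modulo $p^nL$. By \eqref{circ}, each of the $|Z|$ points above $x$ satisfies $F(P)=h_{v,a}(P)$ for exactly one $a$, namely
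\[
a=\frac1{2p^n}\Bigl(\sum_{i=0}^{s-1}\phi^i\bigl(x\cdot E(x+2z)\bigr)-\pr{x+2z}{v}\Bigr)=\frac{\Theta(x+2z,x)}{2p^n}.
\]
Now \eqref{expand} and \eqref{pi} give
\[
(-1)^{nd}p^{mn}\,\Fr_q=\sum_{x\in X/p^n}\chi(2\Theta(z,x))\,\pi(x)=\sum_{x\in X/p^n}\pi(x+z)\,\pi(z)^{-1}.
\]
By \eqref{omegaX} and Propositions~\ref{indep} and~\ref{frobX}, the right-hand side equals
\[
\psi(\Tr(c\cdot Ec)/8)\,\kappa(\det\Theta)^n\,g^{sd+2m}\,\omega(\sigma^{-1})\,\pi(z)^{-1}.
\]
It remains to insert $g^{2m}=\kappa(-1)^{mn}p^{mn}$, the value of $\kappa(\det\Theta)$, and $\pi(z)^{-1}=\chi(\theta(z))^{-1}U(z-\sigma z)$.
\end{proof}

\section{Quadratic sheaves on arbitrary unipotent groups}\label{S5}

Here $k$ is any perfect field, and a \emph{group} means the perfection of a connected commutative unipotent algebraic group over $k$.

\subsection{Equations for quadratic sheaves}
We use the following standard facts; see \cite[Section~1]{Be}, \cite[Appendix~A]{Bo} and \cite[V, Section~1]{DG}. Families of multiplicative sheaves on a group $G$, parametrized by perfect $k$-schemes, are classified by a group $G^*$, the Serre dual of $G$. The functor $G\mapsto G^*$ is exact and contravariant, and $G^{**}=G$. We have $W_n^*=W_n$, where $y$ corresponds to $\cL(xy/p^n)$. Every group embeds in some $W_n^d$, and the endomorphism ring of the perfection of $W_n$ is $\sD/p^n$.

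\begin{lemma}\label{allQ}
Let $\cQ$ be a quadratic sheaf on $G$. There is a surjection $\rho\colon W_n^d\to G$ with connected kernel, for some $n$ and $d$. For any such $\rho$, we have $\rho^*\cQ\simeq\cQ_{E,b}$ for a Hermitian matrix $E\in M_d(\sD)$ and a vector $b\in W(k)^d$.
\end{lemma}
\begin{proof}
The dual of an embedding $G^*\to W_n^d$ is such a surjection. The polarization of $\rho^*\cQ$ is $\cL(y\cdot Ex/p^n)$ for a unique $E\in M_d(\sD/p^n)$. Its symmetry and \eqref{green} show that $E=E^*$. We lift $E$ to a Hermitian matrix over $\sD$ by lifting $A_0$ and $R$. By \eqref{polar}, whose proof does not use regularity, $\rho^*\cQ\otimes\cQ_{E,0}^{-1}$ is multiplicative. It is therefore of the form $\cL(b\cdot x/p^n)$.
\end{proof}

In general this matrix $E$ is not regular.

\begin{lemma}\label{GS}
Let $E\in M_d(\sD)$ be Hermitian. There is a regular matrix $B\in M_d(\sD)$ such that
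\begin{equation}\label{diag}
p^{-n}B^*EB=\diag(p^{-n_1}E_1,\dots,p^{-n_l}E_l,\,E_0),
\end{equation}
where $n_i\geq1$, the elements $E_1,\dots,E_l\in\sD$ are regular, and $E_0\in M_{d-l}(\sD)$. We can arrange that $0$ is a characteristic vector of each of $E_1,\dots,E_l$.
\end{lemma}
\begin{proof}
We argue by induction on $d$. If $p^n$ divides $E$, there is nothing to prove. Otherwise, after lowering $n$, we may assume $\bar E\neq0$. We can make $\bar E_{11}$ non-zero. Indeed, suppose that the diagonal of $\bar E$ vanishes and, say, $\bar E_{12}\neq0$. Replace the basis vector $e_1$ by $e_1+e_2\phi^N$. The new entry is $\bar E_{12}\phi^N+(\bar E_{12}\phi^N)^*$, which is non-zero for large $N$.

Suppose that all exponents of $\phi$ in $E$ lie in $[-h,h]$. For $i>1$, consider the equation $E_{1i}u_i=E_{11}u_i'$, where $u_i,u_i'\in\sD[1/p]$ have exponents in $[0,2h]$. With coefficients written on the right, this is a system of $4h+1$ linear equations in $4h+2$ unknowns over $W(k)[1/p]$. So there is a solution in $\sD^2$ not divisible by $p$. Since $\sD/p$ is a domain and $\bar E_{11}\neq0$, we have $\bar u_i\neq0$. Replacing each $e_i$ by $e_iu_i-e_1u_i'$ is a regular substitution, and it clears the rest of the first row and column. We continue with the remaining block.

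Finally, let $p=2$, and suppose that the constant term of $E_i$ is a unit. After scaling $e_i$, we may assume that it is $1$ modulo $2$. Then $(1+\phi)^*E_i(1+\phi)$ has even constant term. So we replace $e_i$ by $e_i(1+\phi)$.
\end{proof}

\subsection{Calculation of the cohomology}
Take $\rho,E,b$ as in Lemma~\ref{allQ}, and a regular $B$ satisfying \eqref{diag}. We write vectors as $x=(x_1,\dots,x_l,x_0)$, and define $b_i$ by
\[
p^{-n}B^*b=(p^{-n_1}b_1,\dots,p^{-n_l}b_l,\,b_0).
\]
Let $R_0$ and $\varepsilon_0$ be attached to $E_0$ as in \eqref{defE} and \eqref{mod2}. Put $\eta(x_0)=\frac12\bigl(\beta_{R_0}(x_0,x_0)+\varepsilon_0\cdot x_0\bigr)$ and $D=\sum n_i$. Consider the condition
\begin{equation}\label{cond}
b_1,\dots,b_l\in W(k),\qquad b_0-\varepsilon_0/2\in W(k)^{d-l}.
\end{equation}
If it holds, let $\sS_i=H^{n_i}_{\rm c}(W_{n_i},\cQ_{E_i,b_i})$, and let $z_i$, $\pr{\ }{\ }_i$ and $U_i$ be the corresponding objects of Section~\ref{S4}. For $v\in\Lambda_B$ we have $v_i\in\Lambda_{E_i}$ by \eqref{diag}. We put
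\[
a(v)=p^{-n}\beta_B(v,b)+\eta(v_0)+\sum_{i=1}^lp^{-n_i}\pr{z_i}{v_i}_i\in W[1/p]/W.
\]

\begin{theorem}\label{general}
If \eqref{cond} fails, then $H^*_{\rm c}(G,\cQ)=0$. If it holds, then $a(v)\in\Q_p/\Z_p$, and $H^i_{\rm c}(G,\cQ)=0$ for $i\neq2\dim G-D$. The Galois module $H^{2\dim G-D}_{\rm c}(G,\cQ)(\dim G-D)$ is then isomorphic to
\begin{equation}\label{eigenspace}
\Bigl\{\varphi\in\bigotimes_{i=1}^l\sS_i\ \Big|\ \Bigl(\bigotimes_{i=1}^lU_i(v_i)\Bigr)\varphi=\psi(a(v))\,\varphi\ \text{ for all }v\in\Lambda_B\Bigr\}.
\end{equation}
\end{theorem}
\begin{proof}
We work on $W_N^d$, with $N$ so large that all the functions below define morphisms $W_N^d\to p^{-N}W/W$. The surjection $W_N^d\to G$ has connected kernel, which is the perfection of an affine space. So pull-back changes the cohomology only by the shift and twist $[-2\nu](-\nu)$, where $\nu=Nd-\dim G$. As in \eqref{circ}, the pull-back of $\cQ$ is $\cL(f^\circ)$, with $f^\circ(x)=x\cdot(Ex+2b)/2p^n$.

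By Lemma~\ref{regular}, the endomorphism $B$ of $W_N^d$ is, over $\bar k$, a finite \'etale Galois covering with group $\Lambda_B/p^N$. Hence the cohomology of $\cL(f^\circ)$ is the space of $\Lambda_B$-invariants in that of $\cL(f^\circ\circ B)$. Here $v\in\Lambda_B$ acts on the covering $\phi y-y=f^\circ(Bx)$ by $T_v(x,y)=(x+v,y)$. Put
\[
y'=y-\frac{\beta_B(x,\,EBx+2b)}{2p^n}-\eta(x_0).
\]
By \eqref{green}, \eqref{mod2} and \eqref{diag}, the equation of this covering becomes
\[
\phi y'-y'=\sum_{i=1}^l\frac{x_i(E_ix_i+2b_i)}{2p^{n_i}}+\Bigl(b_0-\frac{\varepsilon_0}2\Bigr)\cdot x_0.
\]
So $\cL(f^\circ\circ B)$ is the tensor product of a multiplicative sheaf and the pull-back of $\boxtimes_i\cQ_{E_i,0}$ along the projection $W_N^d\to\prod_iW_{n_i}$. If \eqref{cond} fails, the multiplicative sheaf is non-trivial on the connected kernel of this projection. Then the cohomology of every fibre vanishes, which proves the first assertion.

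If \eqref{cond} holds, then $\cL(f^\circ\circ B)$ is the pull-back of $\boxtimes_i\cQ_{E_i,b_i}$. By Lemma~\ref{vanish} and the K\"unneth formula, its cohomology is $(\bigotimes_i\sS_i)(D-Nd)$, placed in degree $2Nd-D$. By \eqref{circ}, the operator $\bigotimes_iU_i(v_i)$ is induced by
\[
(x,y')\longmapsto\Bigl(x+v,\ y'+\sum_i\frac{\pr{x_i+2z_i}{v_i}_i}{2p^{n_i}}\Bigr).
\]
This map and $T_v$ lift the same translation of the connected base, and they commute with the group of the covering. So this map is $T_v$ followed by translation by a constant in $\Q_p/\Z_p$. Evaluating at $x=0$ and using $Bv=0$, we find that the constant is $a(v)$. The space of invariants is therefore \eqref{eigenspace}. Removing the shift and twist by $\nu$ finishes the proof.
\end{proof}

Theorem~\ref{T2} follows from Theorems~\ref{main} and~\ref{general}.

\section{The Galois action over a perfect field}\label{S6}

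Let $k$ be any perfect field. Let $E$ be Hermitian and regular, with a characteristic vector $c$, and let $Ez=b$. Choose $\alpha\in W^\times$ and $\eta_c,\eta_z\in W$ such that
\[
\phi\alpha=(-1)^ma_E\,\alpha,\qquad\phi\eta_x-\eta_x=x\cdot Ex\quad(x=c,z).
\]
In this section $\sigma$ denotes an arbitrary element of $\Gal(\bar k/k)$. It acts on $\overline\F_p$ as $\phi^{\deg\sigma}$, with $\deg\sigma\in\widehat\Z$. Since $g$ is an $\ell$-adic unit, its powers with exponents in $\widehat\Z$ are defined. For $x=c,z$ we put
\[
\theta_\sigma(x)=\sigma\eta_x-\eta_x-\pr x{\sigma x}.
\]
The elements $\theta_\sigma(x)$ and $\sigma\alpha/\alpha$ are fixed by $\phi$, so they lie in $\Z_p$.

\begin{theorem}\label{galois}
The element $\sigma^{-1}$ acts on $H^{nd}_{\rm c}(W_n^d,\cQ_{E,b})$ by
\begin{equation}\label{galformula}
\bigl((-1)^ng\bigr)^{d\deg\sigma}\,\kappa\Bigl(\frac{\sigma\alpha}\alpha\Bigr)^n\,\psi\Bigl(\frac{\theta_\sigma(c)}8-\frac{\theta_\sigma(z)}{2p^n}\Bigr)\,\omega(\sigma^{-1})\,U(z-\sigma z).
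\end{equation}
\end{theorem}
\begin{proof}
Suppose first that $k=\F_q$ and $\sigma=\phi^s$. Then $\sigma\alpha/\alpha=\Nr((-1)^ma_E)$, $\theta_\sigma(c)=\Tr(c\cdot Ec)$ and $\theta_\sigma(z)=\theta(z)$. So the assertion is Theorem~\ref{main}.

In general, put $N=n+2$. The covering $Y$, the maps $h_v$ and the expression \eqref{galformula} depend only on the data modulo $p^N$. Choose a finitely generated smooth $\F_p$-subalgebra of $k$ over which $A_0,R,b,c$ are defined modulo $p^N$. Let $S$ be the perfection of its spectrum. After shrinking $S$, we may assume the following.
\begin{itemize}
\item The endomorphism $E$ of $W_N^d\times S$ is finite \'etale. For this, we spread out a triangularization of $\bar E$ over $\sD/p$, and invert the highest and lowest coefficients of its diagonal entries.
\item The elimination in Definition~\ref{lead} and the factorizations in Lemma~\ref{WH} are defined over $S$ modulo $p^N$. For this, we successively invert the highest coefficients of $u_1,\dots,u_d$ modulo $p$. Then $a_E\bmod p^N$ commutes with specialization.
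\item The cohomology sheaves with compact support of $\cQ_{E,b}$ on $S$, which are constructible and commute with base change, are smooth.
\end{itemize}
Modulo $p^N$, the elements of $\Lambda$ and the elements $z,\alpha,\eta_c,\eta_z$ are now defined over a finite \'etale covering of $S$. So are the maps $h_v$. Hence both the action of $\sigma^{-1}$ and the expression \eqref{galformula} factor through continuous functions on $\pi_1(S)$.

Let $\sigma\in\pi_1(S)$ be a positive power of any conjugate of the arithmetic Frobenius at a closed point. We specialize the data modulo $p^N$ to the corresponding finite field and lift them to Witt vectors, using Lemma~\ref{regular}. The case already treated shows that the two functions agree at $\sigma$. By the Chebotarev density theorem for normal schemes of finite type over $\F_p$ \cite{Se}, these elements are dense in $\pi_1(S)$. So the functions agree everywhere.
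\end{proof}

\begin{corollary}\label{allfields}
Let $\cQ$ be a quadratic sheaf on a connected commutative unipotent group $G$ over $k$, and choose $B$ as in Lemma~\ref{GS}. Then $H^*_{\rm c}(G,\cQ)$ is either zero or the Tate twist by $D-\dim G$ of \eqref{eigenspace}, where $\Gal(\bar k/k)$ acts on each $\sS_i$ by \eqref{galformula} with $c=0$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{general} and~\ref{galois} with the last assertion of Lemma~\ref{GS}.
\end{proof}

\section{Explicit eigenvalues and examples}\label{S7}

Let $k=\F_q$, let $E$ be Hermitian and regular, and put $\gamma=\sigma^{-1}\in\Gamma$ with $\sigma=\phi^s$. Let $\tau$ be as in \eqref{tau}.

\subsection{One-dimensional cohomology}
If $\Lambda=0$, then $z=E^{-1}b$ lies in $\Z_q^d$. The only eigenvalue is then $\psi(\Tr(b\cdot E^{-1}b)/2p^n)^{-1}\,\tau$.

\begin{example}\label{exITT}
Let $p=2$, $n=d=1$ and $E=1$. Put $\xi_2(x)=\psi(x/4)$ on $W_2(\F_2)=\Z/4$, and $\xi_q=\xi_2\circ\Tr$. We have $c=a_E=1$, so $\tau=(-\sqrt2\,\psi(1/8))^s=(-1-\sqrt{-1})^s$. In $W_2$ we have $x^2+2bx=\phi(\bar x,\bar b\bar x)$. Thus $\cQ_{1,b}$ is the sheaf $\cL_{\xi_2}(x,\bar bx)$ of \cite{ITT1}, and its eigenvalue is $\xi_q(\bar b,0)^{-1}(-1-\sqrt{-1})^s$. By \cite[Sections~3.5 and~5.2]{ITT1}, the sheaf $\cQ_\xi$ has this form with $\bar b=c_{R,\xi}$, after rescaling the coordinate. We recover \eqref{ITT}.
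\end{example}

\begin{example}
Let $p=2$, $n=1$ and $f=(ux_1^2+x_1x_2+u'x_2^2)/2$. Then $c=0$ and $a_E=4uu'-1$, so $\tau=(-1)^{\Tr(uu')}q$. Thus the factor $\kappa(\Nr(a_E))$ generalizes the Arf invariant.
\end{example}

\subsection{Vector groups}
From now on $n=1$, so that $G=\mathbb G_a^d$. For $p=2$, it is no restriction to assume $b=0$, since $\cL(b\cdot x/2)\simeq\cL(\sum_ib_i^2x_i^2/2)$.

\begin{lemma}\label{trace}
Let $\gamma'\in\Gamma$, and let $r$ be the dimension of its fixed space on $\Lambda/p$. If $\pr v{\gamma'v}\in2p\Z_p$ for every $v\in\Lambda$ with $\gamma'v\equiv v\pmod p$, then
\[
\tr\omega(\gamma')=\kappa\bigl((-1)^{m+r}D(\gamma')\bigr)\,g^r.
\]
Otherwise $p=2$ and $\tr\omega(\gamma')=0$.
\end{lemma}
\begin{proof}
In \eqref{omega}, only the terms with $\alpha\equiv0$ and $\gamma'v\equiv v$ have non-zero trace. They are the scalars $\pi(jv)=\chi(\pr v{\gamma'v})$. By \eqref{Sc} and \eqref{pi}, these scalars form a character of the fixed space. Their sum is $p^r=\kappa(-1)^rg^{2r}$ if this character is trivial, and $0$ otherwise. Finally, $\dim\sS=p^m=\kappa(-1)^mg^{2m}$.
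\end{proof}

\begin{corollary}\label{Lpoly}
Assume $b=0$. Let $M$ be the order of $\gamma$ on $\Lambda/4p\Lambda$, and let $t_\nu=\tr\omega(\gamma^\nu)$, as evaluated in Lemma~\ref{trace}. Then
\begin{gather*}
\sum_{x\in\F_{q^\nu}^d}\psi\bigl(\Tr_{q^\nu/p}f(x)\bigr)=(-1)^d\,\tau^\nu t_\nu\qquad(\nu\geq1),\\
\det\bigl(1-\Fr_qT\mid H^d_{\rm c}(\mathbb G_a^d,\cQ_{E,0})\bigr)=\prod_{\zeta^M=1}(1-\zeta\tau T)^{\mu(\zeta)},\qquad\mu(\zeta)=\frac1M\sum_{\nu=1}^Mt_\nu\zeta^{-\nu}.
\end{gather*}
\end{corollary}
\begin{proof}
Take $z=0$ in Theorem~\ref{main}. Then $\Fr_q=\tau\,\omega(\gamma)$. By \eqref{omega}, we have $\omega(\gamma^M)=\omega(1)=1$. The first formula is the trace formula, and the second is Fourier inversion on $\Z/M$.
\end{proof}

In the following case, all the eigenvalues can be listed at once.

\begin{theorem}\label{spin}
Assume that $p=2$ and $b=0$. Suppose that $\sigma$ acts on $\Lambda/2\Lambda$ with odd order and with no non-zero fixed vector. Let $\lambda_1^{\pm1},\dots,\lambda_m^{\pm1}$ be the roots of unity of odd order which lift its eigenvalues. Then $\vartheta=\prod_i(\lambda_i+\lambda_i^{-1})$ is a sign, and the eigenvalues of $\Fr_q$ are the $2^m$ numbers
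\[
\kappa\bigl(\det(1-\sigma\mid\Lambda)\bigr)\cdot\vartheta\cdot\tau\cdot\lambda_1^{\pm1}\cdots\lambda_m^{\pm1}.
\]
Here the field generated by the $\lambda_i$ over $\Q$ is embedded in $\Ql$ in any way.
\end{theorem}
\begin{proof}
In the profinite group $\Gamma$, write $\gamma=\gamma_0\gamma_1$ with commuting factors, where $\gamma_0$ has odd order and $\gamma_1\equiv1\pmod2$. We have $U(\gamma_1v)=\pm U(v)$. The sign is a $\gamma_0$-invariant character of $\Lambda$, and it is trivial because $1-\gamma_0$ is bijective. So $\omega(\gamma_1)$ is a scalar.

We compare two characters of the cyclic group generated by $\gamma_0$, namely
\[
\varphi_1(\gamma_0^\nu)=\tr\omega(\gamma_0^\nu),\qquad\varphi_2(\gamma_0^\nu)=\prod_i(\lambda_i^\nu+\lambda_i^{-\nu}).
\]
Let $r$ be the dimension of the fixed space of $\gamma_0^\nu$ on $\Lambda/2$, which is even. Fixed vectors modulo $2$ lift to fixed vectors. Hence $\varphi_1(\gamma_0^\nu)=\pm2^{r/2}$ by Lemma~\ref{trace}. The square of $\varphi_2(\gamma_0^\nu)$ is $\prod(1+\mu)$, where $\mu$ runs over the eigenvalues of $\gamma_0^{2\nu}$. This multiset is stable under squaring, and $1+\mu=(1-\mu^2)/(1-\mu)$ for $\mu\neq1$. So $\varphi_2(\gamma_0^\nu)=\pm2^{r/2}$ as well.

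Both characters are therefore integer-valued. Consequently $\varphi_i(x)\equiv\varphi_i(x^{\ell'})\pmod{\ell'}$ for every prime $\ell'$. They agree at $x=1$. Taking for $\ell'$ a prime factor of the order of $x$, which is odd, we see by induction on this order that they agree everywhere. Thus $\omega(\gamma_0)$ has eigenvalues $\prod_i\lambda_i^{\pm1}$ and trace $\vartheta=\pm1$. By Lemma~\ref{trace}, $\tr\omega(\gamma)=\kappa(\det(1-\gamma))=\kappa(\det(1-\sigma))$. This determines the scalar $\omega(\gamma_1)$, and Theorem~\ref{main} completes the proof.
\end{proof}

\begin{example}\label{hyper}
Consider a hypersurface $y^p-y=\sum_{i,i'}x_iR_{ii'}(x_{i'})$, where the $R_{ii'}$ are additive polynomials over $\F_q$. Lift $(R_{ii'})$ to $\widetilde R\in M_d(\sD)$, and put $E=\widetilde R+\widetilde R^*$, so that $b=c=0$. The number of $\F_{q^\nu}$-points is $q^{\nu d}$ plus the sum of the exponential sums of $\cQ_{\lambda E,0}$ for $\lambda=1,\dots,p-1$. These are given by Corollary~\ref{Lpoly} if $E$ is regular, and by Theorem~\ref{T2} otherwise. For $p=2$ and regular $E$, the number of points is
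\[
q^{\nu d}+(-1)^d\bigl((-\sqrt2)^{sd}\,\kappa(\Nr(a_E))\bigr)^\nu\,t_\nu.
\]

For instance, take the surface $y^2+y=x_1^3+x_1x_2+x_2^5$ over $\F_2$. Then
\[
\Nrd(E)=(t+t^{-1})(t^2+t^{-2})-1=t^{-3}(t^2+t+1)(t^4-t^3+t^2-t+1).
\]
By \eqref{fac2}, we have $m=3$, $a_E=1$, $\tau=2$ and $\det(1-\sigma\mid\Lambda)=3$. The $\lambda_i$ are $\zeta_3,\zeta_5,\zeta_5^2$, so $\vartheta=1$. By Theorem~\ref{spin}, the eigenvalues are the numbers $2\zeta$, where $\zeta$ runs over the primitive $30$-th roots of unity. In particular, the surface has $2$, $20$ and $80$ points over $\F_2$, $\F_4$ and $\F_8$.
\end{example}

\end{document}
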